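\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mC}{\mathcal{C}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\At}{\mathbb{A}}
\newcommand{\PrCA}{\Pr(\mC\models\mA)}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\Op}{\mathit{Op}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\wrt}[1]{{!#1}}
\newcommand{\rd}[1]{{?#1}}
\newcommand{\mv}[1]{\xrightarrow{#1}}

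\begin{document}

\title[Model Checking of CTMCs Against Nondeterministic Timed Automata]{Model Checking of Continuous-Time Markov Chains Against Nondeterministic Timed Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{continuous-time Markov chains, nondeterministic timed automata, ambiguity, model checking, metric temporal logic}

\begin{abstract}
We ask whether one can compute the probability that a finite continuous-time Markov chain (CTMC) is accepted by a nondeterministic timed automaton (NTA) over an unbounded time horizon. Chen, Han, Katoen and Mereacre treated deterministic automata and left this case open. For B\"uchi or Muller acceptance and any number of clocks, we show that the probability is a reachability probability in a finite discrete-time Markov chain, and that it is computable from above. It can be approximated to any precision, in exponential space, whenever almost every path has only countably many accepting runs. This covers all NTA with finite acceptance, all unambiguous NTA and all limit-deterministic NTA. For single-clock NTA, no restriction on the runs is needed and qualitative verification is decidable as well, though not in primitive recursive time. Without either restriction, no algorithm can tell probability $0$ from probability $1$, even for two clocks and a fixed CTMC. Approximation is also impossible for metric temporal logic under the continuous semantics.
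\end{abstract}

\maketitle

\section{Introduction}

Continuous-time Markov chains (CTMCs) are the basic model for systems whose events occur after random delays. Their verification was first developed for the branching-time logic CSL \cite{ASSB00,BHHK03}. Linear-time properties are naturally given by an automaton $\mA$, and the quantity of interest is then $\PrCA$, the probability that $\mA$ accepts a random path of the CTMC $\mC$.

If $\mA$ is untimed, this probability can be computed whether or not $\mA$ is deterministic \cite{CY95}. For \emph{deterministic} timed automata (DTA), Chen, Han, Katoen and Mereacre \cite{CHKM11} characterized it as a reachability probability in a piecewise deterministic Markov process. They ended their paper with two open problems: verification against \emph{nondeterministic} timed automata (NTA), and against logics such as metric temporal logic (MTL) \cite{Koy90}. This paper solves the first problem, and answers the second negatively for the continuous semantics of MTL.

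\begin{exa}
A server produces requests, crashes and other events. Say that a request is \emph{hit} if the first event occurring more than one time unit after it is a crash. A single-clock NTA expresses ``some request is hit before shutdown'' by guessing the request and resetting its clock there. With B\"uchi acceptance it expresses ``infinitely many requests are hit''. The obvious deterministic monitor must store the ages of all requests of the last time unit, and their number is unbounded.
\end{exa}

The usual ways of handling nondeterminism are not available here. NTA cannot be determinized or complemented, and their universality problem is $\Pi^1_1$-hard \cite{AD94}. Universality of timed B\"uchi automata is undecidable even with one clock \cite{ADOQW08,LW08}. Moreover, the product of a CTMC and an NTA is not a stochastic process. One cannot hand its choices to a scheduler, since an accepting run may depend on the whole future of the path.

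We proceed as follows.
\begin{enumerate}[(1)]
\item We cut the paths of $\mC$ at the delays that exceed all constants of $\mA$. This turns $\PrCA$ into a reachability probability in a finite Markov chain (Theorem~\ref{thm:reduction}). The target states are determined by which components of a computable finite graph are \emph{live}, in a sense defined in Section~\ref{sec:product}.
\item We show that, given the live components, $\PrCA$ can be approximated in exponential space (Theorem~\ref{thm:advice}). Without them, one can still compute a decreasing sequence that converges to $\PrCA$ (Theorem~\ref{thm:upper}). Both results hold for all NTA.
\item We determine the live components when almost every path has at most countably many accepting runs. This gives our main algorithmic result: for such automata, with any number of clocks, $\PrCA$ can be approximated to any precision in exponential space (Theorem~\ref{thm:main}). In particular, this holds for \emph{every} NTA with finite acceptance.
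\item For single-clock NTA of arbitrary ambiguity, we show that $\PrCA$ can be approximated and that qualitative verification is decidable (Theorem~\ref{thm:oneclock}).
\item We prove that no approximation is possible for two clocks and uncountable ambiguity, and that the single-clock problems are not primitive recursive (Theorem~\ref{thm:hard}). A related construction rules out approximation for MTL (Theorem~\ref{thm:mtl}).
\end{enumerate}
Table~\ref{tab:results} collects the results for NTA.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l|l}
NTA & approximating $\PrCA$ & $\PrCA>0$ & $\PrCA=1$\\ \hline
finite acceptance & exponential space & in EXPSPACE & $\Pi^0_1$-complete\\
countably ambiguous & exponential space & in EXPSPACE & $\Pi^0_1$-complete\\
single-clock & computable$^*$ & decidable$^*$ & decidable$^*$\\
arbitrary & from above only & $\Pi^0_1$-complete & $\Pi^0_1$-complete
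\end{tabular}
\medskip
\caption{Verifying CTMCs against NTA. Starred problems cannot be solved in primitive recursive time. All undecidability results hold for two clocks.}\label{tab:results}
\end{table}

\subsection*{Related work}
Single-clock DTA specifications were studied in \cite{DHS09}. Approximation algorithms for multi-clock DTA were given in \cite{Fu13,FKLXZ18}, and semi-Markov processes observed by DTA were analyzed in \cite{BKKKR11}. The work closest to ours is that of Chen, Diciolla, Kwiatkowska and Mereacre \cite{CDKM11}, who approximate probabilities of timed automata and MTL specifications over a \emph{bounded} time interval. Their method bounds the number of relevant jumps, which is not possible over an unbounded horizon. Verifying probabilistic timed automata against NTA is undecidable \cite{FLLZ18}. That proof lets a scheduler choose exact delays, so it does not apply to CTMCs.

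Several ideas that we use come from earlier work. Long delays serve as regeneration points in the analysis of reactive stochastic timed automata \cite{BBB14}. Live components are a timed form of the recurrent components of Courcoubetis and Yannakakis \cite{CY95}, and the stopping rule of our algorithm is the one for decisive Markov chains \cite{ABM07}. Counting runs by an expected transition matrix is the basis of model checking against untimed unambiguous automata \cite{BKKMW23}, and forbidden patterns for the ambiguity of B\"uchi automata appear in \cite{LP18}. Section~\ref{sec:ambiguous} relies on a theorem of Boja\'nczyk, Fijalkow, Klin and Moerman \cite{BFKM24}, which we apply through a translation of clocks into registers in the style of \cite{FHL16}. The lower bounds combine channel machine encodings \cite{ADOQW08,LW08} with the idea of encoding computations by open sets of timed words \cite{HR00,OW03}.

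\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes the models. Section~\ref{sec:product} contains the reduction to a finite Markov chain, and Section~\ref{sec:general} derives the algorithms that work for all NTA. Section~\ref{sec:classes} treats countably ambiguous and single-clock NTA. Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Continuous-time Markov chains}

\begin{defi}[CTMC]
A \emph{CTMC} $\mC=(S,\Sigma,L,s_\ini,\bP,E)$ consists of a finite set $S$ of states, a labeling $L:S\to\Sigma$ into a finite alphabet, an initial state $s_\ini$, a rational stochastic matrix $\bP$ on $S$, and exit rates $E:S\to\mathbb{Q}_{>0}$.
\end{defi}

A \emph{path} is a sequence $s_0\mv{t_0}s_1\mv{t_1}\cdots$ with $\bP(s_i,s_{i+1})>0$ and $t_i>0$. Given the path up to $s_i$, the \emph{delay} $t_i$ is exponentially distributed with rate $E(s_i)$, and $s_{i+1}$ is drawn from $\bP(s_i,\cdot)$, independently of $t_i$. We use the completion of the resulting measure on paths. The jump from $s_i$ to $s_{i+1}$ is called \emph{event} $i$.

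\subsection{Nondeterministic timed automata}

\begin{defi}[NTA]
An \emph{NTA} $\mA=(\Sigma,\mX,Q,q_\ini,F,\to)$ has a finite set $\mX$ of clocks, a finite set $Q$ of locations, an initial location $q_\ini$, accepting locations $F\subseteq Q$, and finitely many edges $q\mv{a,g,Y}q'$. Here $a\in\Sigma$, $Y\subseteq\mX$, and the guard $g$ is a conjunction of constraints $x\bowtie c$ with $x\in\mX$, $c\in\mathbb{N}$ and ${\bowtie}\in\{<,\le,>,\ge\}$.
\end{defi}

As in \cite{CHKM11}, the automaton reads $L(s_i)$ at event $i$. A \emph{run} on a path is a sequence of edges $q_i\mv{L(s_i),g_i,Y_i}q_{i+1}$ with $q_0=q_\ini$ such that $\eta_i+t_i\models g_i$ for all $i$, where $\eta_0=\vec 0$ and $\eta_{i+1}=(\eta_i+t_i)[Y_i:=0]$. The run is \emph{accepting} if it enters $F$ infinitely often. We write $\PrCA$ for the probability that a path from $s_\ini$ has an accepting run. Measurability of this event is part of Theorem~\ref{thm:reduction}.

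\begin{defi}[Countable ambiguity]
$\mA$ is \emph{countably ambiguous on $\mC$} if almost every path of $\mC$ has at most countably many accepting runs.
\end{defi}

Unambiguous and finitely ambiguous NTA have this property on every CTMC. So do \emph{limit-deterministic} NTA, which are deterministic in all locations reachable from $F$: each of their accepting runs is determined by a finite prefix.

\begin{rem}[Other acceptance conditions]\label{rem:acc}
Under \emph{finite} acceptance, a run accepts once it reaches $F$. This is the special case in which each location of $F$ has one unguarded loop per letter and no other outgoing edge. Such an NTA is limit-deterministic. A \emph{Muller} condition is turned into a B\"uchi condition by guessing a set of the acceptance family and a position from which the run stays in that set, and then checking deterministically that all its members recur. This takes polynomial time and adds no clocks. It preserves countable ambiguity, as there are only countably many guesses. Hence our algorithms cover both conditions of \cite{CHKM11}.
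\end{rem}

\subsection{Conventions}
Let $n$ be the size of $(\mC,\mA)$, with numbers written in binary. \emph{Exponential} means at most $2^{\poly(n)}$. Let $\lambda$ be the largest exit rate, and let $M\ge1$ be the least positive integer bounding all constants in the guards. To \emph{approximate} a number is to compute, for a given $m\geq 1$, a rational within $2^{-m}$ of it. The class $\Pi^0_1$ consists of the complements of recursively enumerable sets.

In Sections~\ref{sec:product}--\ref{sec:classes} we assume that $q_\ini$ has a single outgoing edge, which reads $L(s_\ini)$, is unguarded and resets all clocks. This is achieved by putting one fresh state in front of $\mC$ and one fresh location in front of $\mA$. It changes neither the probability nor the number of accepting runs, and it makes the first delay irrelevant.

\section{The Product of a CTMC and an NTA}\label{sec:product}

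The configurations that an NTA can be in after reading a prefix of a path form a set of unbounded size. However, after a delay longer than $M$, the old clock values no longer matter in any of them. We therefore observe $\mC$ and $\mA$ only at such delays.

\subsection{Blocks}
A \emph{fragment} from $s_0$ to $s_\ell$, with $\ell\ge1$ events, is a finite path
\[
s_0\mv{\infty}s_1\mv{t_1}s_2\mv{t_2}\cdots\mv{t_{\ell-1}}s_\ell .
\]
Its \emph{timestamps} are $\tau_0=0$ and $\tau_i=t_1+\dots+t_i$ for $0<i<\ell$. Runs on a fragment are defined as on paths, except that they may start in any location. All clocks have value $\infty$ at event $0$. The fragment is \emph{generic} if no difference $\tau_j-\tau_i$ belongs to $\{1,\dots,M\}$.

\begin{defi}[Blocks and words]
A \emph{block} is a generic fragment with $t_1,\dots,t_{\ell-1}<M$. Two blocks are \emph{equivalent} if they have the same states and the same values $\min(M,\lfloor\tau_j-\tau_i\rfloor)$ for all $i<j$. A \emph{word} is a finite, possibly empty, sequence of blocks, each starting in the state where the previous one ends. A run on a word is a concatenation of runs on its blocks.
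\end{defi}

At event $j$, every clock equals $\infty$ or $\tau_j-\tau_i$ for some $i<j$. Hence equivalent blocks have the same runs. Guards cannot distinguish values above $M$ from $\infty$. So cutting a generic fragment at its delays longer than $M$ gives a word with the same runs, and every nonempty word arises in this way.

\begin{exa}
For $M=1$, the path $s_0\mv{0.4}s_1\mv{0.3}s_2\mv{2.5}s_3\mv{1.7}s_4\cdots$ begins with the blocks $s_0\mv{\infty}s_1\mv{0.3}s_2$ and $s_2\mv{\infty}s_3$. The third block starts in $s_3$.
\end{exa}

Each delay exceeds $M$ with conditional probability at least $e^{-\lambda M}$, and delays have densities. So almost every path is cut into an infinite sequence of blocks $B_1,B_2,\dots$, and the runs on the path are the runs from $q_\ini$ on this sequence. Let $S_k$ be the last state of $B_k$, with $S_0=s_\ini$. The successor of a state is independent of the delay in it. Therefore, given $B_1,\dots,B_k$ with $S_k=s_0$, the block $B_{k+1}$ has density
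\begin{equation}\label{eq:density}
\bP(s_0,s_1)\cdot\prod_{i=1}^{\ell-1}\Big(E(s_i)e^{-E(s_i)t_i}\,\bP(s_i,s_{i+1})\Big)\cdot e^{-E(s_\ell)M}.
\end{equation}
This depends on the past only through $S_k$. Every equivalence class of blocks from $s_0$ is an open set of delay vectors, so it has positive probability.

\subsection{The block graph}

\begin{defi}[Block graph]
Draw an edge from $(s,q)$ to $(s',q')$ if some nonempty word from $s$ to $s'$ has a run from $q$ to $q'$. The edge is \emph{accepting} if the word and the run can be chosen so that the run enters $F$. The \emph{block graph} $\mG$ is the part of this graph reachable from $(s_\ini,q_\ini)$.

A \emph{component} is a strongly connected component $D$ of $\mG$. It is \emph{accepting} if it contains an accepting edge. It has a \emph{diamond} if some word has two distinct runs that lead from one vertex of $D$ to one vertex of $D$.
\end{defi}

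A \emph{front} is a pair $(s,U)$ such that $(s,q)$ is a vertex of $\mG$ for all $q\in U$. It is \emph{empty} if $U=\varnothing$. For a word $w$, let $U\cdot w$ be the set of locations in which the runs on $w$ from $U$ end. By \eqref{eq:density}, the fronts
\[
Z_k=\big(S_k,\ \{q_\ini\}\cdot B_1\cdots B_k\big),\qquad k\ge 0,
\]
form a finite Markov chain, the \emph{front chain}. One front is reachable from another with positive probability iff some word leads from the one to the other.

For a component $D$, put $D_s=\{q\mid (s,q)\in D\}$. A front $(s,U)$ is \emph{in $D$} if $U\subseteq D_s$. For such a front and a word $w$ from $s$ to $s'$, let
\[
(s,U)\cdot_D w=\big(s',\,(U\cdot w)\cap D_{s'}\big).
\]
A run that starts and ends in $D$ is in $D$ after every block. Hence $(Z\cdot_Dw)\cdot_Dw'=Z\cdot_Dww'$.

\begin{defi}[Live components]
A front $Z$ in $D$ is \emph{persistent} if $Z\cdot_Dw$ is nonempty for all words $w$ from its state, including the empty word. The component $D$ is \emph{live} if it is accepting and has a persistent front.
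\end{defi}

Persistence is preserved by $\cdot_D$ and by adding locations of $D_s$. In particular, $D$ has a persistent front iff $(s,D_s)$ is persistent for some $s$.

\begin{lem}\label{lem:survive}
Let $Z=(s,U)$ be a front in $D$, and let $B_1,B_2,\dots$ be the random blocks from $s$. Almost surely, $Z\cdot_DB_1\cdots B_k$ is empty or persistent for some $k$.
\end{lem}
\begin{proof}
These fronts form a finite Markov chain. From every front that is not persistent, the chain reaches an empty front with positive probability.
\end{proof}

\begin{lem}\label{lem:live}
Let $D$ be live.
\begin{enumerate}[\rm(a)]
\item There are $(s^*,q^*)\in D$ and a word $v$ such that $(s^*,\{q^*\})\cdot_Dv$ is persistent.
\item If $(s,U)$ is persistent in $D$, then almost every block sequence from $s$ has an accepting run that starts in $U$. If $D$ has a diamond, it has uncountably many.
\end{enumerate}
\end{lem}
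\begin{proof}
(a) Let $(s,U)$ be persistent. If (a) fails, then by Lemma~\ref{lem:survive} each front $(s,\{q\})$ with $q\in U$ almost surely becomes empty under $\cdot_D$. Then so does their finite union $(s,U)$, a contradiction.

(b) As $D$ is strongly connected and accepting, for every $y\in D$ there is a word $u_y$ with a run from $y$ to $(s^*,q^*)$ that enters $F$. If $D$ has a diamond, choose $u_y$ so that it has two such runs. There is $p>0$ such that, for each $y$, the blocks from the state of $y$ begin with a word blockwise equivalent to $u_yv$ with probability at least $p$.

We read the random blocks in a sequence of trials while maintaining a persistent front $Z$, initially $(s,U)$. In each trial, pick a vertex $y$ of $Z$ by some fixed rule, and read as many blocks as $u_yv$ has. The trial \emph{succeeds} if the word $w$ just read is blockwise equivalent to $u_yv$. On success, replace $Z$ by $(s^*,\{q^*\})\cdot_Dv$. On failure, replace $Z$ by $Z\cdot_Dw$. In both cases $Z$ remains persistent.

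Each trial succeeds with conditional probability at least $p$, so almost surely infinitely many do. Mark the position after $u_y$ in each successful trial. By construction, every location of the current front is reachable, on the blocks actually read, from $q^*$ at the latest mark, or from $U$ if there is no mark yet. So there is a run from $U$ to $q^*$ at the first mark, and a run from $q^*$ at each mark to $q^*$ at the next. Each of these runs can be chosen to enter $F$, and their concatenation is accepting. If $D$ has a diamond, there are two choices for each of the infinitely many pieces.
\end{proof}

\subsection{Reduction to a finite Markov chain}
A front $(s,U)$ is \emph{won} if $(s,U\cap D_s)$ is persistent in some live component $D$. It is \emph{lost} if no live component is reachable in $\mG$ from any $(s,q)$ with $q\in U$. No front is both. Successors of won fronts are won, and successors of lost fronts are lost.

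\begin{thm}\label{thm:reduction}
For any CTMC $\mC$ and NTA $\mA$, the following events agree up to null sets: the path is accepted; some $Z_k$ is won; no $Z_k$ is lost. In particular, acceptance is measurable, and $\PrCA>0$ iff $\mG$ has a live component.
\end{thm}
\begin{proof}
If some $Z_k$ is won, the path is almost surely accepted, by Lemma~\ref{lem:live}(b) and the Markov property.

Next, let $D$ be accepting but not live, so that it has no persistent front. Apply Lemma~\ref{lem:survive} to $(S_k,D_{S_k})$ for each $k$. It follows that, almost surely, no run eventually stays in $D$ at all block boundaries. Every accepting run eventually stays in some accepting component. So almost surely every accepting run ends in a live component, and if there is such a run then no $Z_k$ is lost.

Finally, from a front that is not lost, some word leads to a front containing the vertex $(s^*,q^*)$ of a live component. Appending the word $v$ of Lemma~\ref{lem:live}(a) leads to a won front. As the front chain is finite, it almost surely reaches a won or a lost front. So if no $Z_k$ is lost, then almost surely some $Z_k$ is won.

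For the last claim, note that all vertices of $\mG$ are reachable from $(s_\ini,q_\ini)$. Thus $Z_0$ is lost iff there is no live component, and otherwise a won front is reachable.
\end{proof}

\section{Verifying CTMCs Against Arbitrary NTA Specifications}\label{sec:general}

We now show that everything in Theorem~\ref{thm:reduction} is effective, except possibly for liveness. We also bound the speed at which the front chain becomes won or lost.

\subsection{Analyzing the front chain}

\begin{lem}\label{lem:region}
The graph $\mG$, its accepting components and its components with a diamond can be computed in exponential time. Moreover, one can compute an exponential $N$ such that, from every front that is not lost, the front chain is in a won front after $N$ steps with probability at least $2^{-N}$.
\end{lem}
\begin{proof}
Obtain $\mA^\circ$ from $\mA$ by making all inequalities strict, keeping distinct edges distinct. On generic fragments, $\mA$ and $\mA^\circ$ have the same runs. Any finite set of runs of $\mA^\circ$ on a fragment survives small changes of the delays, and such changes can make the fragment generic.

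So the existence of a word with $j$ runs between prescribed locations is a reachability question in the product of the graph of $\mC$ with $j$ copies of $\mA^\circ$, each with its own clocks. Delays are positive, and all clocks start above $M$. A flag can record that $F$ was entered, or that two copies took different edges. For $j\le\max(2,|Q|)$, the region graph \cite{AD94} of this product has exponential size. This proves the first claim.

Now let $(s,U)$ be neither lost nor won. As in the proof of Theorem~\ref{thm:reduction}, there are $q\in U$, a persistent front $(s',U')$ of a live component, and a nonempty word from $s$ to $s'$ with runs from $q$ to all locations of $U'$. Using $|U'|$ copies of $\mA^\circ$, we find a generic fragment with the same property whose number $\ell$ of events is exponential. We may shorten all delays longer than $M+1$ to $M+1$.

How the differences $\tau_j-\tau_i$ compare with integers depends only on the integer parts of the timestamps and on the order of their fractional parts. So we may replace the fractional parts by multiples of $1/\ell$ in the same order. Then every difference $\tau_j-\tau_i$ with $i<j$ has distance at least $1/\ell$ from $\{0,\dots,M\}$. Increasing each delay by less than $1/\ell^2$ therefore preserves all runs.

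Let $p_0$ be the least positive entry of $\bP$, and $\lambda_0$ the least exit rate. With probability at least
\[
p_0^{\,\ell}\cdot\big(\lambda_0\,e^{-\lambda(M+2)}/\ell^2\big)^{\ell-1}\cdot e^{-\lambda M},
\]
the CTMC follows such a perturbed fragment and then waits longer than $M$. In that case a won front is reached within $\ell$ blocks. The bound is at least $2^{-N}$ for a computable exponential $N\ge\ell$.
\end{proof}

\begin{lem}\label{lem:transitions}
The transition probabilities of the front chain can be computed with error at most $2^{-h}$ in space $(2^nh)^{\poly(n)}$.
\end{lem}
\begin{proof}
Fix a front $(s,U)$. Consider the delays $t_1,\dots,t_\ell$ that follow the first jump from $s$, with timestamps $\tau_0,\dots,\tau_\ell$. Each delay has conditional density at most $\lambda$. For a grid width $\Delta=2^{-r}$ and an integer $W$, this gives the following bounds:
\begin{enumerate}[$\bullet$]
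\item no delay exceeds $M$: probability at most $(1-e^{-\lambda M})^\ell$;
\item some $\tau_j-\tau_i$ with $i<j$ is within $\ell\Delta$ of $\{0,\dots,M\}$: probability at most $2\ell^3(M+1)\lambda\Delta$;
\item some $W$ consecutive delays sum to at most $M$: probability at most $\ell(\lambda M)^W/W!$.
\end{enumerate}
Choose first $\ell$, a power of two, and then $r$ and $W$, so that each bound is at most $2^{-h-3}$. This is possible with $\log\ell$, $r$ and $W$ at most $2^{\poly(n)}h$.

Outside these three events, rounding the delays down to multiples of $\Delta$ does not affect any guard. Also, a clock that was not reset during the last $W$ events exceeds $M$. So the next front can be computed on the fly from three items: the current state of $\mC$, the last $W$ rounded delays, and the set of reachable configurations. Here a configuration consists of a location and, for each clock, the number of events since its last reset, capped at $W$. The items fit into $\sigma=(2^nh)^{\poly(n)}$ bits.

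These bit strings form a finite Markov chain. We let it stop and output the next front at the first delay longer than $M$. Its transition probabilities are sums of terms $\bP(s',s'')(e^{-E(s')j\Delta}-e^{-E(s')(j+1)\Delta})$ and $e^{-E(s')M}$, which can be computed to $b$ bits in space $\poly(\sigma+b)$. An entry of the $\ell$-th power of its matrix is obtained by recursive squaring of depth $\log\ell$, recomputing entries as needed. If we always round down, each level at most doubles the error in the row-sum norm and adds at most $2^{\sigma-b}$. Hence $b=O(\sigma+\log\ell+h)$ bits keep the numerical error below $2^{-h-1}$.
\end{proof}

\subsection{Approximating acceptance probabilities}

\begin{thm}\label{thm:advice}
Given a CTMC $\mC$, an NTA $\mA$ and the list of live components, $\PrCA$ can be computed with error at most $2^{-m}$ in space $2^{\poly(n,\log m)}$.
\end{thm}
\begin{proof}
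The list and $\mG$ determine the lost fronts. Let $K=N2^N(m+1)$. By Lemma~\ref{lem:region}, $Z_K$ is neither won nor lost with probability at most $(1-2^{-N})^{2^N(m+1)}\le2^{-m-1}$. By Theorem~\ref{thm:reduction},
\[
0\ \le\ \Pr(Z_K\text{ is not lost})-\PrCA\ \le\ 2^{-m-1}.
\]
There are exponentially many fronts. Compute their transition matrix by Lemma~\ref{lem:transitions} with $h=O(\log K+n+m)$, and raise it to the power $K$ by repeated squaring. This gives $\Pr(Z_K\text{ is not lost})$ within $2^{-m-1}$.
\end{proof}

Without the list, one side of the approximation remains available.

\begin{thm}\label{thm:upper}
For any CTMC $\mC$ and NTA $\mA$, one can compute a nonincreasing sequence of rationals that converges to $\PrCA$. The problems $\PrCA>0$ and $\PrCA\ge\theta$, for rational $\theta$, are in $\Pi^0_1$.
\end{thm}
\begin{proof}
An accepting component $D$ is not live iff, for every $s$, some word empties $(s,D_s)$ under $\cdot_D$. These words can be taken with rational delays, so we can search for them. At stage $j$, call an accepting component a \emph{candidate} if $j$ steps of this search have not refuted its liveness. Call a front \emph{$j$-lost} if no candidate is reachable from any of its vertices.

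Every $j$-lost front is lost, and for large $j$ the two notions coincide. By Theorem~\ref{thm:reduction}, the numbers $p_j=\Pr(Z_j\text{ is not $j$-lost})$ are therefore at least $\PrCA$ and converge to it. Using Lemma~\ref{lem:transitions}, compute rationals in $[p_j,p_j+2^{-j}]$, and output their running minima. Then $\PrCA<\theta$ iff some output is below $\theta$. Also, $\PrCA=0$ iff at some stage no candidate is left.
\end{proof}

\begin{cor}
If an NTA for the complement of the language of $\mA$ is also given, then $\PrCA$ can be approximated, and $\PrCA>0$ and $\PrCA=1$ are decidable.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:upper} to both automata. This gives converging upper and lower bounds, and it places both problems and their complements in $\Pi^0_1$.
\end{proof}

\section{Verifying CTMCs Against Restricted NTA Specifications}\label{sec:classes}

By Theorem~\ref{thm:advice}, it remains to find the live components. The difficulty is that the words that empty a front may need extremely long blocks. We overcome this in two cases.

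\subsection{Countably ambiguous specifications with arbitrarily many clocks}\label{sec:ambiguous}

We first show that only components without diamonds matter. We then use linear algebra to show that, in those components, blocks of exponential length suffice.

\begin{lem}\label{lem:nodiamond}
If $\mA$ is countably ambiguous on $\mC$, then no live component has a diamond.
\end{lem}
\begin{proof}
Let $D$ be live. It is reachable in $\mG$, so by Lemma~\ref{lem:live}(a), with positive probability some $Z_k$ contains a persistent front of $D$. If $D$ has a diamond, then by Lemma~\ref{lem:live}(b) almost all of these paths have uncountably many accepting runs.
\end{proof}

Fix a component $D$. For a block $b$ from $s$ to $s'$, let $\bR_b$ be the $D\times D$ matrix whose entry at $((s,q),(s',q'))$ is the number of runs on $b$ from $q$ to $q'$. All other entries are zero. For a word $b_1\cdots b_k$, the product $\bR_{b_1}\cdots\bR_{b_k}$ counts its runs from $D$ to $D$.

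Let $\At=\mathbb{Q}\cap(0,1)$. The order automorphisms of $\At$ act on $\At^k$ coordinatewise, and hence on the rational vector space with basis $J\times\At^k$, for any finite set $J$.

\begin{fact}[{\cite[Section 4]{BFKM24}}]\label{fact:length}
In this space, every chain of automorphism-invariant subspaces has at most $|J|\,k^k\,(k+1)!$ proper inclusions.
\end{fact}

In detail, \cite{BFKM24} proves that the maximal chain length $l_k$ for the basis of $k$-element subsets of $\At$ satisfies $l_k\le1+k\,l_{k-1}$, and that lengths add over disjoint unions of bases. So $l_k\le(k+1)!$. The set $\At^k$ has at most $k^k$ orbits, each isomorphic to the set of $j$-element subsets for some $j\le k$.

\begin{lem}\label{lem:affine}
One can compute an exponential $N'$ with the following property. For every block $b$ there are blocks $b_1,\dots,b_r$, with the same first state as $b$ and at most $N'$ events each, and rationals $\alpha_1,\dots,\alpha_r$ with sum $1$, such that $\bR_b=\sum_i\alpha_i\bR_{b_i}$.
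\end{lem}
\begin{proof}
Fix the first state $s_0$. A \emph{code} is a nonempty sequence
\[
z=(s_1,d_0,a_0)(s_2,d_1,a_1)\cdots(s_\ell,d_{\ell-1},a_{\ell-1})
\]
over $S\times\{0,\dots,M\}\times\At$. For $i<j$, put $f_{ij}=d_{i+1}+\dots+d_j-[a_j<a_i]$, where the bracket is $1$ if the inequality holds and $0$ otherwise. The code is \emph{valid} if $d_0=0$, all $\bP(s_i,s_{i+1})$ are positive, and $0\le f_{i-1,i}<M$ for $0<i<\ell$.

For a valid code and small $\varepsilon>0$, place event $i$ at time $d_1+\dots+d_i+a_i+i\varepsilon$. The time differences are then non-integers with integer parts $f_{ij}$. So the code describes a block with $\ell$ events, up to equivalence. Conversely, every block is described by a valid code. To see this, choose an equivalent block with rational timestamps, shift them slightly so that none is an integer, and record their fractional parts and the increments of their integer parts.

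The \emph{summary} of a run on a valid code consists of $s_\ell$, $a_{\ell-1}$, the first and last location of the run, and a pair $(c_x,r_x)$ for each clock $x$. If $x$ was last reset at event $i$, this pair is $(\min(M+1,\,d_{i+1}+\dots+d_{\ell-1}),\,a_i)$. If $x$ was never reset, it is $(M+1,a_0)$. We also give each valid code one \emph{dummy} summary, which records only $s_\ell$ and $a_{\ell-1}$, the latter repeated as padding. Summaries lie in $J\times\At^k$, where $k=|\mX|+1$ and $|J|\le|S|(|Q|^2+1)(M+2)^{|\mX|}$.

Let $\langle z\rangle$ be the formal sum of the summaries of all runs on $z$, from all locations, plus the dummy. Put $\langle z\rangle=0$ if $z$ is invalid. This vector has three properties.
\begin{enumerate}[(i)]
\item For each letter $e=(s,d,a)$ there is a linear map $T_e$ with $\langle ze\rangle=T_e\langle z\rangle$ for all codes $z$. Indeed, any summary of a valid $z$ determines whether $ze$ is valid. At the new event, the integer part of clock $x$, capped at $M$, is $\min(M,\,c_x+d-[a<r_x])$. So the summary also determines which edges extend the run, and the resulting summaries.
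\item $\langle\pi z\rangle=\pi\langle z\rangle$ for every automorphism $\pi$ of $\At$.
\item There is a linear map that sends $\langle z\rangle$ to $(1,\bR_b)$ whenever $z$ describes $b$. Its first coordinate adds up the coefficients of the dummy summaries.
\end{enumerate}
Let $V_i$ be the span of the vectors $\langle z\rangle$ with $|z|\le i$. It is invariant by (ii). By (i), $V_{i+1}=V_1+\sum_eT_eV_i$, so the chain $V_1\subseteq V_2\subseteq\cdots$ is constant from its first repetition on. By Fact~\ref{fact:length}, every $\langle z\rangle$ lies in $V_{N'}$ for $N'=|J|k^k(k+1)!+1$. Applying the map of (iii) gives the claim.
\end{proof}

Call a block \emph{short} if it has at most $N'$ events. The next lemma is the key step. Its proof moves a little probability from short blocks to long ones without changing the expected number of runs.

\begin{lem}\label{lem:short}
Suppose that $D$ has no diamond and no persistent front. Then, for every $s$, some word of short blocks empties $(s,D_s)$ under $\cdot_D$.
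\end{lem}
\begin{proof}
As $D$ has no diamond, the product $\bR_{b_1}\cdots\bR_{b_k}$ has entries in $\{0,1\}$ for every word $b_1\cdots b_k$. Such a word from $s$ empties $(s,D_s)$ iff the product is zero.

For each state $s$, identify blocks from $s$ that have the same matrix and the same last state. Choose one representative per class, a short one if possible. This gives a finite set $H_s$. Its subset $H_s^0$ of short blocks is nonempty, since it contains a representative of some one-event block.

Let $\nu=(\nu_s)_{s\in S}$ be a family of probability distributions on the sets $H_s$. It generates random words, by drawing each block from $\nu_s$ for the current state $s$. Put
\[
\bR_\nu=\sum_{s\in S}\ \sum_{b\in H_s}\nu_s(b)\,\bR_b .
\]
The matrix $\bR_b$ is nonzero only in rows belonging to the first state of $b$ and columns belonging to its last state. By induction on $k$, row $(s,q)$ of $\bR_\nu^k$ is thus the expectation of row $(s,q)$ of $\bR_{b_1}\cdots\bR_{b_k}$, for the random word from $s$.

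Suppose that every $\nu_s$ has full support. As in Lemma~\ref{lem:survive}, the random word from any $s$ almost surely empties $(s,D_s)$. The entries of the products are bounded, so $\bR_\nu^k\to0$.

Now let $\nu^0_s$ be uniform on $H^0_s$. For each $s$ and each $b\in H_s\setminus H^0_s$, use Lemma~\ref{lem:affine} to write $\bR_b=\sum_{c\in H_s^0}\alpha_{b,c}\bR_c$ with $\sum_c\alpha_{b,c}=1$. Give $b$ the weight $\varepsilon$, and subtract $\varepsilon\alpha_{b,c}$ from the weight of each $c\in H^0_s$. For small $\varepsilon>0$, doing this for all such $b$ yields a family $\nu$ of probability distributions with full support and $\bR_\nu=\bR_{\nu^0}$. Therefore $\bR_{\nu^0}^k\to0$.

If no word of short blocks emptied $(s,D_s)$, then the entries in the rows of $\bR_{\nu^0}^k$ belonging to $s$ would sum to at least $1$ for every $k$. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:main}
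Let $\mA$ be an NTA, with any number of clocks, that is countably ambiguous on the CTMC $\mC$. Then $\PrCA$ can be computed with error at most $2^{-m}$ in space $2^{\poly(n,\log m)}$, and $\PrCA>0$ can be decided in exponential space. In particular, this holds for all NTA with finite acceptance, all unambiguous NTA and all limit-deterministic NTA.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:nodiamond} and~\ref{lem:short}, a component $D$ is live iff it is accepting, it has no diamond, and for some $s$ no word of short blocks empties $(s,D_s)$. The first two conditions are checked by Lemma~\ref{lem:region}.

For the third, enumerate the valid codes of length at most $N'$, up to the order type of their entries from $\At$. Each takes exponential space, and so does the computation of its effect on the fronts in $D$. Record these effects as edges of a graph on the fronts in $D$, and test in this graph whether $(s,D_s)$ reaches an empty front. Theorems~\ref{thm:reduction} and~\ref{thm:advice} complete the proof.
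\end{proof}

\subsection{Single-clock specifications}

Here we use the theorem of Ouaknine and Worrell \cite{OW04} that universality of single-clock NTA over \emph{finite} timed words is decidable.

\begin{thm}\label{thm:oneclock}
For any CTMC $\mC$ and single-clock NTA $\mA$, the probability $\PrCA$ can be approximated, and the problems $\PrCA>0$ and $\PrCA=1$ are decidable.
\end{thm}
\begin{proof}
Say that a front $(s,U)$ \emph{covers} a set $T$ of vertices if every word from $s$ has a run from $U$ that ends in $T$. We claim that this is decidable. The empty word is checked directly. Represent fragments as finite timed words over $S\times S$, in which event $i$ has the letter $(s_i,s_{i+1})$ and the first delay is ignored. Consider the timed words such that
\begin{enumerate}[$\bullet$]
\item the word is empty, or its letters do not form a path of $\mC$ from $s$; or
\item the distance between some two events lies in $\{0,\dots,M\}$; or
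\item $\mA$ has a run from $U$ that ends in $T$, where the clock counts as $\infty$ until its first reset.
\end{enumerate}
Each of these languages is accepted by a single-clock NTA, and hence so is their union. The union is universal iff every generic fragment from $s$ has a run from $U$ to $T$. This proves the claim.

An accepting component $D$ is live iff some $(s,D_s)$ covers $D$. So the live components are computable, and Theorems~\ref{thm:reduction} and~\ref{thm:advice} apply. Finally, $\PrCA=1$ iff no lost front is reachable. This holds iff $Z_0$ covers the set of vertices from which a live component is reachable.
\end{proof}

\section{Undecidability and Lower Bounds}\label{sec:lower}

The classical undecidability proof for NTA places events exactly one time unit apart, which has probability zero in a CTMC. We use encodings that tolerate small perturbations instead. If such an encoding of a computation exists, then a suitable CTMC almost surely produces it sooner or later.

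\subsection{Encoding channel machines}
For a finite set $\Gamma$ of messages, let $\Op=\{\wrt a,\rd a\mid a\in\Gamma\}$ be the set of \emph{writes} and \emph{reads}. A \emph{matching} of $\sigma\in\Op^*$ is an order-preserving injection from its write positions to its read positions that sends each $\wrt a$ to a later $\rd a$. The sequence $\sigma$ is \emph{perfect} if it has a bijective matching.

\begin{fact}\label{fact:channel}
Let a regular language $\mL\subseteq\Op^+$ be given by a finite automaton.
\begin{enumerate}[\rm(a)]
\item Whether $\mL$ contains no perfect sequence is $\Pi^0_1$-complete, already for $|\Gamma|=2$ \cite{BZ83}.
\item Whether $\mL$ contains a sequence with a matching is not decidable in primitive recursive time \cite{Sch02}.
\end{enumerate}
\end{fact}

Part (a) concerns reachability, from empty channel to empty channel, for a machine with one FIFO channel. Such machines simulate Turing machines. Part (b) becomes the same question for one lossy channel after reversing all sequences and exchanging writes with reads.

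By tagging messages with a bit that alternates along the writes, we may assume that consecutive writes in sequences of $\mL$ carry different messages. In (a) we require the same of consecutive reads, and then $|\Gamma|=4$. In (b) the tags of reads are left free.

A \emph{timing} of $\sigma$ assigns strictly increasing times to its positions. We consider two conditions on timings.
\begin{enumerate}
\item[(F)] For every write $\wrt a$, at time $\alpha$ say, there is a read later than $\alpha+1$, and the first such read is $\rd a$.
\item[(B)] Every read is the first read later than $\alpha+1$, for the time $\alpha$ of some write.
\end{enumerate}

\begin{lem}\label{lem:timing}
Let $\sigma\in\mL$.
\begin{enumerate}[\rm(a)]
\item If a timing of $\sigma$ satisfies {\rm(F)}, then $\sigma$ has a matching. If it also satisfies {\rm(B)}, then $\sigma$ is perfect.
\item Every matching of $\sigma$ has a timing in which each matched read occurs exactly one time unit after its write.
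\item If $\sigma$ has a matching, then a nonempty open set of timings satisfies {\rm(F)}. If $\sigma$ is perfect, the same holds for {\rm(F)} and {\rm(B)} together.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Send each write to the read named in (F). This map is nondecreasing. It separates consecutive writes, because their messages differ, so it is injective. Condition (B) says that it is onto.

(b) Assign the times from left to right. A write at time $\alpha$ whose read has not been placed yet has the \emph{deadline} $\alpha+1$. We maintain that all deadlines are later than the current time. A matched read belongs to the oldest such write, so we place it at the earliest deadline. Any other position is placed strictly after the current time and before all deadlines.

(c) Take the timing of (b), and postpone all matched reads by a sufficiently small $\delta>0$. For each write time $\alpha$, no read now occurs at $\alpha+1$, and the first later read is the matched one. Both facts survive small perturbations.
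\end{proof}

\subsection{Timed automata specifications}

\begin{thm}\label{thm:hard}
There is a fixed CTMC $\mC$ with nine states for which {\rm(a)} and {\rm(b)} hold.
\begin{enumerate}[\rm(a)]
\item For two-clock NTA $\mA$, the problems $\PrCA>0$ and $\PrCA=1$ are $\Pi^0_1$-complete, and hardness holds even if $\PrCA\in\{0,1\}$ is promised. Hence no algorithm computes $\PrCA$ with error less than $1/2$.
\item For two-clock NTA with finite acceptance, $\PrCA=1$ is $\Pi^0_1$-complete.
\end{enumerate}
Moreover, for CTMCs and single-clock NTA, probability $0$ cannot be distinguished from probability $1$ in primitive recursive time.
\end{thm}
\begin{proof}
Membership in $\Pi^0_1$ follows from Theorem~\ref{thm:upper}. For hardness, let $\mC$ have the states $\Op\cup\{\#\}$, each labeled by itself. All rates are $1$, jumps are uniform, and the initial state is $\#$. For $|\Gamma|=4$ there are nine states.

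Call the timed sequence between two consecutive letters $\#$ a \emph{segment}. Almost surely there are infinitely many segments, and they are independent and identically distributed. A segment is \emph{good} if its letters form a sequence in $\mL$ and its timing satisfies (F) and (B). By Lemma~\ref{lem:timing}, good segments have positive probability if $\mL$ contains a perfect sequence, and do not exist otherwise.

An NTA can check that a segment is not good by guessing the reason.
\begin{enumerate}[$\bullet$]
\item \emph{The sequence is not in $\mL$.} No clock is needed.
\item \emph{Condition {\rm(F)} fails.} Guess a write $\wrt a$ and reset clock $x$ there. Verify that the first subsequent read with $x>1$ is not $\rd a$, or that the segment has no such read.
\item \emph{Condition {\rm(B)} fails.} Let $\alpha_1<\dots<\alpha_p$ be the write times and $\beta_1<\dots<\beta_r$ the read times, and put $\beta_0=-\infty$. Read $j$ violates (B) iff no $\alpha_i+1$ lies in $[\beta_{j-1},\beta_j)$. Equivalently, there is $i\in\{0,\dots,p\}$ such that
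\[
(i=0\ \text{ or }\ \alpha_i+1<\beta_{j-1})\quad\text{and}\quad(i=p\ \text{ or }\ \beta_j\le\alpha_{i+1}+1).
\]
Guess $i$ and $j$ on the fly. Reset $x$ at write $i$ and a second clock $y$ at write $i+1$. Unless $i=0$, verify that read $j-1$ exists, follows write $i$, and has $x>1$. At read $j$, verify $y\le1$ if write $i+1$ has already occurred.
\end{enumerate}
Let $\mA$ run this check on every segment, and return to its only accepting location at the closing $\#$ if the check succeeds. It accepts iff there are infinitely many segments and none is good. So $\PrCA=0$ if $\mL$ contains a perfect sequence, and $\PrCA=1$ otherwise. Fact~\ref{fact:channel}(a) gives (a).

For (b), accept as soon as the check succeeds on the first segment. The probability is then $1$ iff $\mL$ contains no perfect sequence.

For the last claim, drop (B) from the definition of a good segment. The automaton for (a) then has one clock, and it is constructed in exponential time. Its probability is $0$ if $\mL$ contains a sequence with a matching, and $1$ otherwise. Apply Fact~\ref{fact:channel}(b).
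\end{proof}

\subsection{MTL specifications}
In the \emph{continuous} semantics, an MTL formula is evaluated at every real time $t\ge0$. A letter holds at $t$ if it labels the state occupied at $t$, so letters hold on intervals that are closed on the left and open on the right. Besides Boolean connectives, we need only the following operators:
\begin{enumerate}[$\bullet$]
\item $\varphi\U\psi$ holds at $t$ if $\psi$ holds at some $t'\ge t$ and $\varphi$ holds throughout $[t,t')$;
\item $\Diamond_{=1}\varphi$ holds at $t$ if $\varphi$ holds at $t+1$;
\item $\Box_{[0,1]}\varphi$ and $\Box\varphi$ hold at $t$ if $\varphi$ holds throughout $[t,t+1]$ and $[t,\infty)$, respectively.
\end{enumerate}
A path satisfies a formula if the formula holds at time $0$. Over a bounded horizon, satisfaction probabilities can be approximated \cite{CDKM11}. A single unbounded $\Box$ in front of the formula below makes them either $0$ or $1$, and we show that one cannot tell which.

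\begin{thm}\label{thm:mtl}
Given a CTMC $\mC$ and an MTL formula $\varphi$ under the continuous semantics, with the promise that $\Pr(\mC\models\varphi)\in\{0,1\}$, it is undecidable which value is taken. Hence $\Pr(\mC\models\varphi)$ cannot be approximated.
\end{thm}
\begin{proof}
Take $\mL\ne\varnothing$ as in Fact~\ref{fact:channel}(a), given by a finite automaton all of whose states lie on accepting runs. The CTMC has an initial state labeled $\#$. For each transition of the automaton it has two consecutive states, labeled by a new letter $\mathit{idle}$ and by the operation of that transition. From $\#$ it follows a random run of the automaton, and it may return to $\#$ whenever that run is in a final state. All rates are $1$.

Thus $\#$ almost surely recurs. Every excursion from $\#$ spells a sequence in $\mL$, with an idle interval before each operation, and every sequence in $\mL$ has positive probability. Put
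\begin{align*}
\mathit{long}&=\Box_{[0,1]}\#,\\
\chi&=\bigwedge_{a\in\Gamma}\Big[\big(\Diamond_{=1}\rd a\to\wrt a\big)\wedge\neg\Big(\mathit{idle}\wedge\Big(\mathit{idle}\U\big(\wrt a\wedge((\neg\Diamond_{=1}\rd a)\U\neg\wrt a)\big)\Big)\Big)\Big],\\
\mathit{good}&=\mathit{long}\wedge\Big((\#\wedge\chi)\U\big(\neg\#\wedge((\neg\#\wedge\chi)\U\mathit{long})\big)\Big),
\end{align*}
and let $\varphi=\Box\neg\mathit{good}$. The second conjunct of $\chi$, evaluated in an idle interval followed by a write $\wrt a$, says that $\Diamond_{=1}\rd a$ holds somewhere during that write.

Suppose that $\mathit{good}$ holds at $t$. Then the next excursion occupies an interval $[b,e)$ with $b>t+1$. Moreover, $\#$ holds on $[t,b)$ and on $[e,e+1]$, and $\chi$ holds on $[t,e)$. Let $I$ be the interval of a read $\rd a$ in the excursion. Then $I-1\subseteq[t,e)$, so $\wrt a$ holds throughout $I-1$. Hence $I-1$ lies inside the interval of a single, earlier write of the excursion.

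This defines a nondecreasing map from reads to writes. It is injective because consecutive reads carry different messages. It is onto by the second conjunct of $\chi$, since the only reads in $[t,e+1]$ are those of the excursion. So the excursion spells a perfect sequence. Consequently, $\Pr(\mC\models\varphi)=1$ if $\mL$ contains no perfect sequence.

Conversely, let $\sigma\in\mL$ be perfect, and time it as in Lemma~\ref{lem:timing}(b). For small $\delta>0$, let each write occupy an interval of radius $2\delta$ around its time, and each read an interval of radius $\delta$. Put idle intervals before and between them, and stays in $\#$ longer than $1$ before and after the excursion. Each read interval, shifted by $-1$, then lies in the interior of the interval of its write. So $\mathit{good}$ holds at the start of the first stay in $\#$, and this survives small changes of all delays. Such a pattern begins with a fixed positive probability at each visit to $\#$, independently for every second visit. It therefore occurs almost surely, and $\Pr(\mC\models\varphi)=0$.
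\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that the probability that a CTMC satisfies a nondeterministic timed automaton is a reachability probability in a finite Markov chain. The only obstacle to computing it is deciding which components of the block graph are live. Non-liveness always has a finite witness, so the probability is always computable from above. Liveness is decidable for countably ambiguous automata with any number of clocks, and for single-clock automata of any ambiguity. In both cases the probability can be approximated to any precision. For two clocks and uncountable ambiguity it cannot, and the same is true for MTL under the continuous semantics.

We have not proved that the exponential space bound of Theorem~\ref{thm:main} is optimal, and the precise complexity of approximation for finite acceptance is left open. Our reduction also depends on delays that exceed every constant. It would be interesting to know what remains true for semi-Markov processes with bounded delays, where these regeneration points are missing.

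\end{document}
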